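\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent{\bf \# Step #1: #2}\smallskip}

\title{Front acceleration for a finite population of cane toads.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With unbounded motilities, the cane toads equation predicts an invasion front located at a distance of order $t^{3/2}$. We show that this law breaks down when the population is made of individuals, however numerous. For the particle system with local competition that underlies the equation, the front is $O(t^{13/9+\eps})$ for every carrying capacity. For a Brunet-Derrida front of $N$ individuals with heritable motility, we find the exact law. The position is of order $t^{5/4}$ and remains random at leading order. The rescaled motility converges to a Bessel process, whose dimension $\delta_N$ measures spatial sorting. The main difficulty is to determine the sign and the strength of selection in a finite population. We prove that $\delta_N>1$ for all $N\geq 3$ and that $\delta_N\to+\infty$.
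\end{abstract}
\noindent{\bf AMS Class. No:} {60K35, 60F17, 92D25, 35Q92}

\section{Introduction.}

The cane toads equation \cite{Benichou} describes a population whose members differ by a heritable diffusivity $\theta\in\Theta:=(\theta_{\min},\theta_{\max})$, where $0<\theta_{\min}<\theta_{\max}\leq+\infty$. With a mutation rate $\alpha>0$ and a growth rate $r>0$, it reads
\begin{equation}\label{eq:main}
\partial_t n-\theta\partial_{xx}n-\alpha\partial_{\theta\theta}n=rn(1-\rho),\qquad \rho(t,x)=\int_\Theta n(t,x,\theta)\,d\theta,
\end{equation}
with Neumann conditions on $\partial\Theta$. It was designed to explain why the invasion of Australia by these toads has kept speeding up \cite{Phillips}. The mechanism is spatial sorting: the best dispersers gather at the front and breed there.

When $\Theta$ is bounded, Bouin and Calvez \cite{BC} constructed a travelling wave. Its speed $c^*$ and the trait distribution $Q^*$ at its edge come from a spectral problem, and spatial sorting appears in the fact that $Q^*$ is increasing. The Cauchy problem was then treated in \cite{Turanova,BHRlog}. When $\Theta$ is unbounded, it was predicted in \cite{Benichou,Bouin} that the motility at the front grows like $t$ and the position like $t^{3/2}$. This was proved in \cite{BMR,BHR} for variants of \eqref{eq:main} with a competition localized in trait. For \eqref{eq:main} itself it was proved in a weak sense in \cite{BHR}, and the constant was identified in \cite{CHMT}.

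The law $t^{3/2}$ is produced by lineages whose trait grows linearly in time. Such lineages are exponentially rare, so one should ask whether the law holds for a population of individuals. For the Fisher-KPP equation, a finite population size $N$ only lowers the speed by an amount of order $(\log N)^{-2}$ \cite{BD1,BD2,BG,MMQ}. When dispersal evolves, individual-based simulations display acceleration \cite{CM}, and experiments show large differences between replicate invasions \cite{OM,WHM}. We know of no rigorous result on the rate of acceleration in this setting. We prove here that a finite population size changes the exponent itself.

We use two standard microscopic descriptions of a front. The first one keeps track of a fixed number of individuals.

\begin{definition}[{\bf Front of $N$ individuals}]\label{defN}
Let $N\geq2$. The individuals $(X_i,\theta_i)$, $1\leq i\leq N$, follow independent diffusions with generator $\theta\partial_{xx}+\alpha\partial_{\theta\theta}$, reflected on $\partial\Theta$. Each ordered pair $(j,i)$, $j\neq i$, meets at rate $r/(N-1)$. If $X_j>X_i$ at that time, then $i$ is replaced by a copy of $j$.
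\end{definition}

Without traits, this is the version of the model of Brunet and Derrida \cite{BD1,BD2} introduced by Groisman, Jonckheere and Mart\'inez \cite{GJM}. Its distribution function solves the Fisher-KPP equation in the limit $N\to+\infty$. With traits, the formal limit is \eqref{eq:main} with $\rho(t,x)$ replaced by $2\int_x^{\infty}\rho(t,y)\,dy$, so the linearization at the edge is the same. We shall use \cite[Theorem 2.3]{GJM}, which reads as follows in our units. \emph{If all the individuals have the fixed diffusivity $\theta$, then $X_i(t)/t$ converges almost surely and in $L^1$ to a constant $c_N\sqrt\theta$, and}
\begin{equation}\label{eq:cN}
c_N\leq c_{N+1},\qquad \lim_{N\to+\infty}c_N=2\sqrt r.
\end{equation}
A direct computation gives $c_2=\sqrt{r/2}$, so all these speeds are positive.

The second description is the logistic particle system, of the kind considered in \cite{CM}. It formally gives \eqref{eq:main} when $K\to+\infty$ and then $h\to0$.

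\begin{definition}[{\bf Local competition}]\label{defK}
Let $K,h>0$. Individuals follow the same diffusions as above, and each of them splits into two at rate $r$. Each ordered pair $(j,i)$, $j\neq i$, meets at rate $r/(2hK)$. If $|X_i-X_j|\leq h$ at that time, then $i$ dies.
\end{definition}

In both cases the initial configuration is finite, deterministic and arbitrary.

Here is the heuristic picture. In a front of motility $\theta$, a mutant $\theta'$ has a growth advantage $r(\theta'-\theta)/\theta$. Thus $\dot\theta\approx rV/\theta$, where $V$ is the variance of the trait at the front. In \eqref{eq:main}, $V$ grows like $t$, and so does $\theta$. In a finite front, everybody has a recent common ancestor and $V$ stays bounded. Then $\theta$ is of order $t^{1/2}$ and the speed is of order $t^{1/4}$. The same balance has led to the formal prediction of a deterministic $t^{5/4}$ law for infinite sexual populations \cite{Sexual,DL}, in which the variance is kept bounded by the mode of reproduction. In our case, the random drift of the trait is also of order $t^{1/2}$, and both effects remain in the limit.

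Recall that the Bessel process of dimension $\delta\geq1$ started from $0$ is $R=\sqrt Y$, where $dY=\delta\,ds+2\sqrt{|Y|}\,dB$ and $Y(0)=0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\theta_{\max}=+\infty$ and consider the model of Definition \ref{defN}. There is a number $\delta_N\geq1$, depending only on $N$, with the following property. As $T\to+\infty$,
\begin{equation*}
\left(\frac{X_i(Ts)}{T^{5/4}},\ \frac{\theta_i(Ts)}{T^{1/2}}\right)_{s\geq0}\ \Longrightarrow\ \left(c_N(2\alpha)^{1/4}\int_0^s\sqrt{R(u)}\,du,\ \sqrt{2\alpha}\,R(s)\right)_{s\geq0},
\end{equation*}
where $R$ is a Bessel process of dimension $\delta_N$ started from $0$. The convergence holds in law, locally uniformly in $s$, and jointly for $1\leq i\leq N$ with the same $R$.
\end{theorem}

Dimension $1$ corresponds to a reflected Brownian motion, that is, to a trait on which selection does not act. The inequality $\delta_N\geq1$ is therefore the finite population form of spatial sorting. It is not obvious, because a motile individual is as likely to fall behind as to get ahead. We can say more.

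\begin{theorem}\label{thm:delta}
One has $\delta_2=1$, $\delta_N>1$ for all $N\geq3$, and $\lim_{N\to+\infty}\delta_N=+\infty$.
\end{theorem}

With local competition, the front widens as it accelerates and contains more and more individuals. This is not enough to restore the law $t^{3/2}$.

\begin{theorem}\label{thm:local}
Let $\theta_{\max}=+\infty$ and consider the model of Definition \ref{defK}, with any $K,h>0$. For every $\eps>0$, almost surely as $t\to+\infty$,
\begin{equation*}
\max_i\theta_i(t)=O\big(t^{8/9+\eps}\big),\qquad \max_i|X_i(t)|=O\big(t^{13/9+\eps}\big).
\end{equation*}
In particular, $\max_i|X_i(t)|=o(t^{3/2})$.
\end{theorem}

\begin{remark}
The exact exponent is obtained only for the first model. For the second one we prove no lower bound, and we do not believe that $13/9$ is optimal. Common ancestors in a Fisher-KPP front of $N$ individuals are expected at times of order $(\log N)^3$ \cite{BDMM}. This suggests the rate $t^{5/4}$, up to logarithmic factors, for local competition too. We leave this open, as well as the rate of growth of $\delta_N$.
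\end{remark}

In Section \ref{sec:gen} we cut the genealogy of the first model into independent pieces and define $\delta_N$. Section \ref{sec:sign} is devoted to Theorem \ref{thm:delta}. Theorem \ref{thm:main} is proved in Section \ref{sec:limit}. There we also return to the bounded traits of \cite{BC}, and show that for rare mutations $Q^*$ is replaced by the power law $\theta^{\delta_N-1}$. Section \ref{sec:local}, which can be read separately, contains the proof of Theorem \ref{thm:local}.

\section{The genealogy of the front.}\label{sec:gen}

In Sections \ref{sec:gen} to \ref{sec:limit} we work with Definition \ref{defN}. We unfold the reflection by writing $\theta_i=D(\zeta_i)$, where
\begin{equation*}
D(\zeta)=\theta_{\min}+|\zeta|\quad\text{if }\theta_{\max}=+\infty,\qquad D(\zeta)=\theta_{\min}+\mathrm{dist}\,(\zeta,2|\Theta|\Z)\quad\text{otherwise}.
\end{equation*}
The variable $\zeta_i\in\R$ has generator $\alpha\partial_{\zeta\zeta}$ and is copied at replacements.

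\subsection{Graphical construction and bottlenecks.}

We draw an \emph{arrow} $j\to i$ at each meeting of $(j,i)$. Let $t_1<t_2<\dots$ be the times of the arrows, and $t_0=0$. \emph{Step} $k$ is the interval $(t_{k-1},t_k]$, together with the arrow that ends it. It contains $N$ \emph{edges} $e=(i,k)$, of length $\Delta_e=t_k-t_{k-1}$. Each edge carries two independent standard Brownian motions $W_e$ and $B_e$. Along $e$, we set
\begin{equation*}
\zeta_i(t)=\zeta_i(t_{k-1})+\sqrt{2\alpha}\,W_e(t-t_{k-1}),\qquad X_i(t)=X_i(t_{k-1})+\sqrt{2A(t_k)}\,B_e\!\left(\frac{A(t)}{A(t_k)}\right),
\end{equation*}
where $A(t)=\int_{t_{k-1}}^t\theta_i(s)\,ds$. This gives the right law, and the data attached to the steps are i.i.d. We write $g_e=B_e(1)$. The displacement along $e$ has the sign of $g_e$, whatever the traits.

We call \emph{bottleneck} a run of $2N-2$ consecutive steps whose arrows are, in this order,
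\begin{equation*}
2\to1,\ \dots,\ N\to1,\quad 1\to2,\ \dots,\ 1\to N,
\end{equation*}
and such that $g_{(1,k)}>0>g_{(j,k)}$ for all $j\geq2$, in each step $k$ of the run except possibly the first. Its \emph{centre} is the time of the arrow $N\to1$. Let $S_0<S_1<\dots$ be the successive centres. \emph{Piece} $m$ consists of the steps in $(S_{m-1},S_m]$, and its duration is $\tau_m=S_m-S_{m-1}$. Within a piece, the edges of label $j\geq2$ that precede the first arrow $1\to j$ are called \emph{lost}. The other edges are called \emph{live}.

\begin{lemma}{\bf (Renewal structure).}\label{lem:renewal}
\begin{enumerate}
\item[(i)] In a bottleneck, every arrow $1\to j$ results in a replacement. Hence the live edges of piece $m$ descend from individual $1$ at time $S_{m-1}$, and the lost edges leave no descendants.
\item[(ii)] The pieces are i.i.d., and their number of steps $M$ has an exponential moment. Given the arrows, the lengths and the signs of the $g_e$, the variables $|g_e|$ and $W_e$ are independent and keep their original laws.
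\item[(iii)] With positive probability, a piece has $2N-2$ steps, all with $g_{(1,k)}>0>g_{(j,k)}$ for $j\geq2$. Individual $1$ is never replaced in such a piece.
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:renewal}}]
After the arrow $j\to1$ we have $X_1\geq X_j$. From then until the arrow $1\to j$, each step increases $X_1$ and decreases $X_j$. This proves (i). The same observation, starting from the arrow $1\to j$, proves (iii).

The arrows of a bottleneck are distinct, so two bottlenecks cannot overlap. Their ends are stopping times, and they cut the sequence of steps into i.i.d. blocks whose length has a geometric tail. A bottleneck is defined by one separate condition on each step. Therefore the last $N-1$ steps of a block are independent of the rest of that block. Attaching them to the next block produces the pieces, which are thus i.i.d. Finally, the cutting depends only on the arrows and the signs. This proves (ii).
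\end{proof}

It follows that $(x_m,\xi_m):=(X_1,\zeta_1)(S_m)$ is a Markov chain. We set
\begin{equation*}
Z_m=\sum_e\sup_{[0,\Delta_e]}|W_e|,\qquad V_m=\sum_e\sqrt{\Delta_e}\,\sup_{[0,1]}|B_e|,
\end{equation*}
where the sums run over piece $m$. These variables have moments of all orders, and so has $\tau_m$. We drop the index $m$ for a generic piece. For $m\geq1$ and $t\in[S_m,S_{m+1}]$, everybody descends from individual $1$ at time $S_{m-1}$. Hence
\begin{equation}\label{eq:spread}
|\zeta_i(t)-\xi_m|\leq2\sqrt{2\alpha}\,(Z_m+Z_{m+1}),\qquad |X_i(t)-x_m|\leq2\sqrt{2\hat\theta_m}\,(V_m+V_{m+1}),
\end{equation}
where $\hat\theta_m$ is the largest trait met during $[S_{m-1},S_{m+1}]$.

\subsection{The neutral system and the definition of $\delta_N$.}

The \emph{neutral system} is built from the same arrows and the same $B_e$, with all diffusivities equal to $1/2$ and all individuals starting from $0$. A \emph{path} starts from any label at time $0$, follows the edges forward in time, and may change label along any arrow. Its weight is $w(\gamma)=\sum_{e\in\gamma}\sqrt{\Delta_e}\,g_e$. When we stop at a time $t$, the last edges are cut at $t$, and $g_e$ denotes their normalized increment.

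An arrow $j\to i$ replaces $X_i$ by $\max(X_i,X_j)$. As usual for models of this type, it follows by induction that $X_1(t)$ is the largest weight of a path ending at $(1,t)$. The maximizer $\gamma^*$ is almost surely unique, and it is the line of ancestors of $(1,t)$.

Given such a line, we define the \emph{age} $T_e$ of an edge as follows. If $e$ is on the line, then $T_e=0$. Otherwise, $T_e$ is the time elapsed, at the midpoint of $e$, since the ancestors of $e$ left the line (or since time $0$ if they never were on it). In one piece of the neutral system, taking the line of ancestors of individual $1$ at the end of the piece, we define
\begin{equation}\label{eq:defdelta}
\kappa:=-\E\sum_{e\text{ live}}T_e\,(g_e^2-1),\qquad \delta_N:=1+\frac{\kappa}{\E\tau}.
\end{equation}
A change of $r$ is a change of the unit of time, so $\delta_N$ depends only on $N$.

\section{The sign and the strength of spatial sorting.}\label{sec:sign}

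This Section concerns the neutral system only. We first remove the conditioning on the signs that is hidden in \eqref{eq:defdelta}. For $t>0$, with the ages taken with respect to $\gamma^*$, let
\begin{equation*}
\mathcal K(t):=-\E\sum_{e\subset[0,t]}T_e\,(g_e^2-1).
\end{equation*}

\begin{lemma}\label{lem:K}
One has $\lim_{t\to+\infty}\mathcal K(t)/t=\delta_N-1$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:K}}]
Whether an edge $e$ is lost does not depend on $|g_e|$. If it is lost, the genealogy does not depend on $|g_e|$ either. So the lost edges that end before $t$ contribute $0$ to the expectation.

The line $\gamma^*$ goes through $(1,S_m)$ for every bottleneck completed before $t$. Leave aside the interval $[0,S_0]$ and the last two pieces that meet $[0,t]$. The live edges of each remaining piece contribute exactly the sum in \eqref{eq:defdelta}. In the parts left aside, the ages are at most the duration of three consecutive pieces, and the expected contribution is $o(t)$ by Lemma \ref{lem:renewal}(ii). The renewal-reward theorem concludes.
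\end{proof}

It is useful to allow other edges. A \emph{subdivision} cuts each line $\{i\}\times[0,t]$ at finitely many times, which depend only on the arrows and include the times of all arrows to or from $i$. The genealogy is a function of the increments along the edges of any subdivision. If $e'\subset e$, Gaussian conditioning gives
\begin{equation}\label{eq:split}
\E\big[g_{e'}^2-1\,\big|\,g_e\big]=\frac{\Delta_{e'}}{\Delta_e}\,(g_e^2-1).
\end{equation}
Along an edge, the age is an affine function of time. Hence \emph{$\mathcal K(t)$ does not depend on the subdivision}.

\subsection{Selection favours motility.}

The sign comes from the next identity. The two terms in $H_{ij}$ have no sign separately, but their sum is the density of a tie for the first place between three competitors. We denote by $\varphi$ and $\Phi$ the standard Gaussian density and distribution function.

\begin{lemma}{\bf (Triple ties).}\label{lem:ties}
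Let $a_1,\dots,a_N\in[-\infty,+\infty)$, at least one of them finite. Let $g_1,\dots,g_N$ be independent standard Gaussian variables, and let $J$ be the index that maximizes $a_i+g_i$. For $i\neq j$, set $G_{ij}(y)=\prod_{k\neq i,j}\Phi(y-a_k)$. Then
\begin{equation*}
H_{ij}:=-\E\big[\1_{J=j}(g_i^2-1)+\1_{J=i}(g_j^2-1)\big]=\int_\R\varphi(y-a_i)\,\varphi(y-a_j)\,G_{ij}'(y)\,dy\ \geq0.
\end{equation*}
This quantity vanishes if $N=2$. It is positive if $N\geq3$ and all the $a_k$ are finite.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:ties}}]
Both sides vanish if $a_i$ or $a_j$ is $-\infty$. Otherwise, we condition on $a_j+g_j=y$ and use $\int_{-\infty}^x(u^2-1)\varphi(u)\,du=\varphi'(x)$. This gives
\begin{equation*}
\E\big[\1_{J=j}(g_i^2-1)\big]=\int_\R\varphi'(y-a_i)\,\varphi(y-a_j)\,G_{ij}(y)\,dy.
\end{equation*}
We add the same formula with $i$ and $j$ exchanged, and integrate by parts.
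\end{proof}

\begin{proposition}\label{prop:sign}
One has $\delta_2=1$, and $\delta_N>1$ for $N\geq3$.
\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{prop:sign}}]
Take a subdivision whose cutting times are the same for all labels. Consider one of its layers, of length $\Delta$, with normalized increments $g_1,\dots,g_N$. Condition on the arrows and on the other layers. The best weight of a path that crosses the layer on label $i$ and ends at $(1,t)$ has the form $\sqrt\Delta\,(a_i+g_i)$, where $a_i$ is known ($a_i=-\infty$ if there is no such path). So $\gamma^*$ crosses the layer on the label $J$ of Lemma \ref{lem:ties}.

Let $T_{ij}$ be the time elapsed, at the middle of the layer, since the ancestors of $i$ and $j$ separated, and let $T_{ii}=0$. This matrix is symmetric and depends only on the earlier layers. The age of the edge $i$ is $T_{iJ}$. Therefore
\begin{equation}\label{eq:KH}
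\mathcal K(t)=\E\sum_{\text{layers}}\ \sum_{i<j}T_{ij}H_{ij},
\end{equation}
and all the terms are nonnegative. They vanish when $N=2$.

Let now $N\geq3$, and take the steps as layers. Keep in \eqref{eq:KH} only the steps that are immediately preceded and followed by a bottleneck completed before $t$. For such a step all the $a_i$ are finite, so the term is positive. Moreover, an optimal path crossing a bottleneck is on label $1$ at its centre, by the proof of Lemma \ref{lem:renewal}(i). Hence the $T_{ij}$ and the differences $a_i-a_j$ depend only on these $4N-3$ steps. The terms we have kept thus come from a stationary, finitely dependent sequence with positive mean. The law of large numbers and Fatou's lemma give $\liminf\mathcal K(t)/t>0$.
\end{proof}

\subsection{Large populations.}

We now show that most of the weight $H_{ij}$ is carried by distant relatives when $N$ is large. By \eqref{eq:cN}, the line $\gamma^*$ almost saturates the classical first moment bound for branching Brownian motion. It has no room left to be atypical in any other way, and neither have its close relatives.

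\begin{proof}[{\bf Proof of Theorem \ref{thm:delta}}]
After Proposition \ref{prop:sign}, only the limit remains. Fix $L>0$ and let $t$ be a multiple of $2L$. We call the intervals $[2mL,(2m+2)L]$ \emph{windows}. For a path $\gamma$, set $\chi_e(\gamma)=1$ if $e$ lies in the second half of a window and the ancestor of $e$ at the beginning of this window is on $\gamma$. Otherwise set $\chi_e(\gamma)=0$.

\step{1}{Reduction to the close relatives of $\gamma^*$.}

We use \eqref{eq:KH}, cutting at all the arrows and at the multiples of $L$. In a layer of the second half of a window, write $i\sim j$ if $i$ and $j$ have the same ancestor at the beginning of the window. If $i\not\sim j$, then $T_{ij}\geq L$. Under the conditioning used for \eqref{eq:KH}, we get
\begin{equation*}
\sum_{i<j}T_{ij}H_{ij}\geq L\sum_{i<j,\ i\not\sim j}H_{ij}=-L\,\E\sum_{i\not\sim J}(g_i^2-1)=L\,\E\sum_{i\sim J}(g_i^2-1).
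\end{equation*}
Hence
\begin{equation}\label{eq:Klow}
\mathcal K(t)\geq L\,\E\sum_e\chi_e(\gamma^*)\,(g_e^2-1).
\end{equation}
By \eqref{eq:split}, the right hand side is unchanged if we cut the line of label $i$ only at the multiples of $L$ and at the arrows to or from $i$. We use this subdivision from now on.

\step{2}{The number of close relatives.}

We claim that
\begin{equation}\label{eq:count}
\E\sum_e\chi_e(\gamma^*)\leq C_L\,(t+\log N),
\end{equation}
where $C_L$ does not depend on $N$. Let $\mathcal R_m(i)$ be the number of edges of the $m$-th window that can be reached by a path from $(i,2mL)$. A set of $k$ labels is touched by arrows at a rate at most $2rk$. Each such arrow adds at most one reachable label and two reachable edges. Taking the cut in the middle of the window into account, $\mathcal R_m(i)$ is stochastically dominated by three times the size at time $2L$ of a Yule process of rate $2r$. This size is geometric. So there are $\eta>0$ and $C$, independent of $N$, such that $\E[\mathcal R_m(i)e^{\eta\mathcal R_m(i)}]\leq C$.

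Consider the sequences of labels $(i_m)$ that a path can occupy at the times $2mL$. Given $i_m$, there are at most $\mathcal R_m(i_m)$ choices for $i_{m+1}$. The windows being independent,
\begin{equation*}
\E\sum_{(i_m)}\exp\Big(\eta\sum_m\mathcal R_m(i_m)\Big)\leq NC^{t/2L}.
\end{equation*}
We keep only the sequence given by $\gamma^*$, for which $\sum_e\chi_e(\gamma^*)\leq\sum_m\mathcal R_m(i_m)$. Jensen's inequality gives \eqref{eq:count}.

\step{3}{A first moment bound.}

Let $\lambda=\sqrt{2r}$ and $\beta>0$. Condition on the arrows and fix a path $\gamma$ ending at $(1,t)$. Under the probability of density $e^{\lambda w(\gamma)-rt}$, the $g_e$ are independent Gaussian variables of variance $1$ and mean $\mu_e=\lambda\sqrt{\Delta_e}\,\1_{e\in\gamma}$. For such a variable,
\begin{equation*}
\log\E\,e^{-\beta(g_e^2-1-\mu_e^2)}=\beta-\frac12\log(1+2\beta)+\frac{2\beta^2\mu_e^2}{1+2\beta}\leq\beta^2(1+2\mu_e^2).
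\end{equation*}
Order the edges by their starting times. Then $\chi_e(\gamma)$ is determined by the increments of the edges that come before $e$. Since $\sum_e\mu_e^2=2rt$, successive conditionings show that
\begin{equation*}
\Xi(\gamma):=\lambda w(\gamma)-rt-\beta\sum_e\chi_e(\gamma)(g_e^2-1-\mu_e^2)-\beta^2\sum_e\chi_e(\gamma)-4r\beta^2t
\end{equation*}
satisfies $\E[e^{\Xi(\gamma)}\,|\,\text{arrows}]\leq1$ under the original probability.

Followed backward in time, a path branches at rate $r$. So the expected number of paths ending at $(1,t)$ is $e^{rt}$, and Jensen's inequality gives $\E\,\Xi(\gamma^*)\leq rt$. For $\gamma=\gamma^*$ we have $\sum_e\chi_e\mu_e^2=rt$ and $\lambda\,\E w(\gamma^*)=\sqrt r\,c_Nt+o(t)$. Together with \eqref{eq:Klow}, \eqref{eq:count} and Lemma \ref{lem:K}, this yields
\begin{equation*}
\delta_N-1\geq L\left(r-\beta(C_L+4r)-\frac{\sqrt r\,(2\sqrt r-c_N)}{\beta}\right).
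\end{equation*}
We let $N\to+\infty$, using \eqref{eq:cN}, and then $\beta\to0$. We obtain $\liminf\delta_N\geq1+rL$, and $L$ is arbitrary.
\end{proof}

\section{The scaling limit.}\label{sec:limit}

\subsection{The increments over one piece.}

When the motility is large, the relative differences between individuals are small. We can then compare a piece with its neutral version by a change of measure.

\begin{lemma}{\bf (Expansion of the increments).}\label{lem:expansion}
Suppose that a piece starts from $\xi_{m-1}=\xi$. Let $\theta=D(\xi)$ and $\eps=\sqrt\alpha/\theta$, and let $d$ be the distance from $\xi$ to the nearest corner of $D$. Then the increments $z=\xi_m-\xi_{m-1}$ and $x=x_m-x_{m-1}$ satisfy
\begin{align}
\E z&=\frac{\alpha}{\theta}\Big(\kappa D'(\xi)+O\big(\eps+\min(1,\sqrt\alpha/d)\big)\Big),\label{eq:mean}\\
\E z^2&=2\alpha\,\big(\E\tau+O(\eps)\big),\qquad \E|z|^p\leq C_p\,\alpha^{p/2},\label{eq:var}\\
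\E x&=\sqrt\theta\,\big(c_N\E\tau+O(\eps)\big),\qquad \E x^2\leq C\theta(1+\eps).\label{eq:pos}
\end{align}
The constants depend only on $N$, $r$ and $p$. At a corner we set $D'=0$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:expansion}}]
All sums and products run over the live edges. Let $\theta(1+u_e)$ be the time average of the trait along $e$. Since $D$ is $1$-Lipschitz,
\begin{equation*}
|z|\leq\sqrt{2\alpha}\,Z,\qquad |u_e|\leq\sqrt2\,\eps Z,\qquad x^2\leq2\theta(1+\sqrt2\,\eps Z)V^2.
\end{equation*}
This gives the two inequalities of the Lemma. It also gives the three expansions when $\eps$ is not small, so we assume that $\eps$ is small.

\step{1}{The change of measure.}

The displacement along $e$ is $\sqrt{2\theta\Delta_e}\,y_e$, where $y_e=\sqrt{1+u_e}\,g_e$. Thus the genealogy is that of the neutral system with the $y_e$ in place of the $g_e$. Condition on the arrows, the lengths, the signs and all the $W_e$. Then $u_e$ is a function of the $y_{e'}$ of the earlier steps. By Lemma \ref{lem:renewal}(ii), the law of $(y_e)$ has the density
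\begin{equation*}
\Lambda=\prod_e\frac1{\sqrt{1+u_e^0}}\exp\left(\frac{u_e^0\,g_e^2}{2(1+u_e^0)}\right)
\end{equation*}
with respect to the law of $(g_e)$. Here and below, the superscript $0$ marks a quantity computed with $g$ in place of $y$, that is, along the neutral genealogy.

The event $\mathcal A=\{M(1+Z)\leq\eps^{-1/2}\}$ is determined by the conditioning, and $\P(\mathcal A^c)=O(\eps^p)$ for all $p$. Let $Q=\sum_e(1+g_e^2)$. On $\mathcal A$, Taylor's formula gives
\begin{equation*}
\Big|\Lambda-1-\frac12\sum_eu_e^0(g_e^2-1)\Big|\leq C(\eps ZQ)^2e^{C\eps ZQ}.
\end{equation*}
On $\mathcal A$ we also have $\eps Z\leq\eps^{1/2}/M$, while $Q$ has at most $NM$ terms. So the conditional expectation of $e^{2C\eps ZQ}$ is bounded. Let $F$ be one of $z/\sqrt\alpha$, $z^2/\alpha$ and $x/\sqrt\theta$. All the moments of $F$ and $F^0$ are bounded, and $\E[F\1_{\mathcal A}]=\E[F^0\Lambda\1_{\mathcal A}]$. By H\"older's inequality,
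\begin{equation}\label{eq:F}
\E F=\E F^0+\frac12\,\E\Big[F^0\sum_eu_e^0(g_e^2-1)\Big]+O(\eps^2),
\end{equation}
and the middle term is $O(\eps)$.

\step{2}{Computation in the neutral system.}

The neutral genealogy is independent of the $W_e$. Given this genealogy, $\zeta-\xi$ is a Brownian motion with variance $2\alpha$ per unit time, indexed by the family tree. Hence $\E z^0=0$ and $\E(z^0)^2=2\alpha\E\tau$. The law of large numbers and the definition of $c_N$ give $\E x^0=c_N\sqrt\theta\,\E\tau$. This proves \eqref{eq:var} and \eqref{eq:pos}.

Let $\bar z_e$ be the average of $\zeta-\xi$ along $e$ in the neutral genealogy. Then
\begin{equation*}
|\theta u_e^0-D'(\xi)\bar z_e|\leq2\sqrt{2\alpha}\,Z\,\1_{\sqrt{2\alpha}Z\geq d}.
\end{equation*}
In \eqref{eq:F}, replacing $u_e^0$ by $D'(\xi)\bar z_e/\theta$ therefore costs $O(\eps\min(1,\sqrt\alpha/d))$. Let $s_e$ be the time from the beginning of the piece to the midpoint of $e$. Given everything but the mutations, the covariance of $z^0$ and $\bar z_e$ is $2\alpha(s_e-T_e)$. Moreover $\E\sum_es_e(g_e^2-1)=0$, by Lemma \ref{lem:renewal}(ii). Thus
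\begin{equation*}
\frac12\,\E\Big[z^0\sum_e\bar z_e(g_e^2-1)\Big]=\alpha\kappa,
\end{equation*}
and \eqref{eq:mean} follows from \eqref{eq:F}.
\end{proof}

\subsection{Unbounded traits.}

The chain $|\xi_m|$ has a drift inversely proportional to its value. Bessel limits for such chains go back to Lamperti \cite{Lamperti}. We give the argument, because the sign of $\kappa$ is used in it.

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
We condition on the process up to time $S_0$. Constants may now depend on all the parameters. Let $b=2\alpha\E\tau$ and $Y_m=\xi_m^2$. Here $d=|\xi|$ and $\theta=\theta_{\min}+|\xi|$, so Lemma \ref{lem:expansion} gives
\begin{equation}\label{eq:Y}
\E[Y_{m+1}-Y_m\,|\,\xi_m]=b\,\delta_N+O\Big(\frac1{1+|\xi_m|}\Big),\qquad \mathrm{Var}\,(Y_{m+1}\,|\,\xi_m)=4b\,Y_m+O(1+|\xi_m|).
\end{equation}
Expanding $(\xi+z)^{2p}$ gives in the same way $\E[Y_{m+1}^p-Y_m^p\,|\,\xi_m]\leq C_p(1+Y_m^{p-1})$ for every integer $p\geq1$. By induction on $p$,
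\begin{equation}\label{eq:moments}
\E Y_m^p\leq C_p(Y_0+m)^p.
\end{equation}

\step{1}{The chain spends little time at low motilities.}

By Taylor's formula and Lemma \ref{lem:expansion}, as $|\xi|\to+\infty$,
\begin{equation*}
\E|\xi+z|^{3/2}-|\xi|^{3/2}=\Big(\frac32\alpha\kappa+\frac38b+o(1)\Big)|\xi|^{-1/2}.
\end{equation*}
Since $\kappa\geq0$ by Proposition \ref{prop:sign}, this is positive for $|\xi|\geq A$, where $A$ is any large number. Start the chain in $[2A,3A]$ and let $\sigma$ be its entrance time into $[-A,A]$. Optional stopping, H\"older's inequality and \eqref{eq:moments} with $p=6$ give
\begin{equation*}
(2A)^{3/2}-A^{3/2}\leq\E\big[|\xi_m|^{3/2}\1_{\sigma>m}\big]\leq Cm^{3/4}\,\P(\sigma>m)^{7/8}.
\end{equation*}
So $\P(\sigma>m)\geq c\,m^{-6/7}$.

In a piece as in Lemma \ref{lem:renewal}(iii), the increment $z$ is Gaussian given $\tau$. Hence the chain jumps from any point of $[-A,A]$ to $[2A,3A]$ with a probability bounded from below. The gaps between visits to $[-A,A]$ thus dominate i.i.d. variables of infinite mean. Almost surely, the number of visits before step $n$ is $o(n)$.

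\step{2}{Convergence of the trait.}

We use the diffusion approximation theorem \cite[Theorem 7.4.1]{EK}, in the following form. Let $Y^n=Y^n(0)+U^n+M^n$, where $Y^n(0)\to0$ and $M^n$ is a martingale of predictable bracket $\langle M^n\rangle$. Assume that, on bounded time intervals, the largest jumps of $Y^n$ and $U^n$ tend to $0$ in $L^2$ and the largest jump of $\langle M^n\rangle$ tends to $0$ in $L^1$. Assume also that $U^n(s)-\delta s$ and $\langle M^n\rangle(s)-4\int_0^s|Y^n|$ tend to $0$ locally uniformly in probability. Then $Y^n$ converges in law to the square of a Bessel process of dimension $\delta$. The uniqueness required in \cite{EK} holds by the Yamada-Watanabe criterion.

We apply this to $Y^n(s)=Y_{\lfloor ns\rfloor}/(bn)$ and its Doob decomposition. The condition on $U^n$, with $\delta=\delta_N$, follows from \eqref{eq:Y} and Step 1. The condition on the bracket follows from \eqref{eq:Y} and \eqref{eq:moments}. The conditions on the jumps follow from these bounds and from $\E|Y_{m+1}-Y_m|^4\leq C(1+m)^2$. We obtain
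\begin{equation}\label{eq:convtrait}
n^{-1/2}D(\xi_{\lfloor ns\rfloor})\Longrightarrow\sqrt b\,R(s).
\end{equation}

\step{3}{Convergence of the position.}

By \eqref{eq:pos},
\begin{equation*}
x_m=x_0+c_N\E\tau\sum_{k<m}\sqrt{D(\xi_k)}+O(m)+\mathcal M_m,
\end{equation*}
where $\mathcal M$ is a martingale. By \eqref{eq:pos} and \eqref{eq:moments}, $\E\mathcal M_m^2\leq Cm^{3/2}$. Doob's inequality shows that $\mathcal M$ is negligible on the scale $n^{5/4}$. Hence, jointly with \eqref{eq:convtrait},
\begin{equation*}
n^{-5/4}x_{\lfloor ns\rfloor}\Longrightarrow c_N\,\E\tau\;b^{1/4}\int_0^s\sqrt{R(u)}\,du.
\end{equation*}
Almost surely, $S_m/m\to\E\tau$ and $Z_m+V_m=O(m^{1/4})$. By \eqref{eq:spread}, the distance between any individual and the chain is negligible in both rescaled variables. We conclude by taking $n=\lfloor T/\E\tau\rfloor$.
\end{proof}

\subsection{Bounded traits.}

Let $\theta_{\max}<+\infty$, as in \cite{BC}. When $\alpha\to0$, the Rayleigh quotient of the spectral problem shows that $c^*\to2\sqrt{r\theta_{\max}}$ and that $Q^*$ concentrates at $\theta_{\max}$. In a finite population, sorting remains incomplete.

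\begin{proposition}{\bf (Rare mutations).}\label{prop:bounded}
Almost surely as $t\to+\infty$, $X_i(t)/t$ converges to a constant $c_{N,\alpha}$, and the distribution of the traits, averaged over the population and over $[0,t]$, converges to a deterministic law $\pi_{N,\alpha}$. As $\alpha\to0$,
\begin{equation*}
\pi_{N,\alpha}\rightharpoonup\pi_N(d\theta):=\frac{\theta^{\delta_N-1}\,d\theta}{\int_\Theta u^{\delta_N-1}\,du},\qquad c_{N,\alpha}\to c_N\int_\Theta\sqrt\theta\,\pi_N(d\theta).
\end{equation*}
\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{prop:bounded}}]
By Lemma \ref{lem:renewal}(iii), the chain $\xi_m$ modulo $2|\Theta|$ satisfies Doeblin's condition. The ergodic theorem and \eqref{eq:spread} give the limits as $t\to+\infty$. Let $\nu_\alpha$ be the stationary law of $D(\xi_m)$. The duration $\tau_{m+1}$ is independent of $\xi_m$. So \eqref{eq:spread} shows that $\pi_{N,\alpha}$ and $\nu_\alpha$ differ by $O(\sqrt\alpha)$ on Lipschitz functions. By \eqref{eq:pos}, $c_{N,\alpha}=c_N\int\sqrt\theta\,d\nu_\alpha+O(\sqrt\alpha)$.

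It remains to prove that $\nu_\alpha\rightharpoonup\pi_N$. Let $\psi$ be smooth on $\overline\Theta$, with $\int\psi\,d\pi_N=0$. Solve $(\theta^{\delta_N-1}f')'=\theta^{\delta_N-1}\psi$ with $f'=0$ on $\partial\Theta$. The function $f\circ D$ has a Lipschitz second derivative, and $|f'(D(\xi))|\leq Cd$. Taylor's formula, \eqref{eq:mean} and \eqref{eq:var} give, uniformly in $\xi$,
\begin{equation*}
\E f(D(\xi+z))-f(\theta)=\alpha\Big(\E\tau\,f''(\theta)+\frac\kappa\theta f'(\theta)\Big)+O(\alpha^{3/2})=\alpha\,\E\tau\,\psi(\theta)+O(\alpha^{3/2}).
\end{equation*}
The left hand side has mean zero at equilibrium. Hence $\int\psi\,d\nu_\alpha=O(\sqrt\alpha)$.
\end{proof}

\section{The model with local competition.}\label{sec:local}

We turn to Definition \ref{defK}, for which we have no bottlenecks. We use instead that the population is of polynomial size, and that over a suitable time the survival of a lineage reveals very little about its mutations. Selection is then unable to pick out the rare lineages whose trait has grown fast.

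Fix $\eps\in(0,1/10)$ and a large integer $t$. We set
\begin{equation*}
\bar\theta=t^{8/9+4\eps},\qquad \tau=t^{2/9},\qquad a=t^{1/9+\eps},\qquad \ell=\tau\sqrt{8r\bar\theta},\qquad n_0=\lceil\tau\ell^2t^\eps\rceil.
\end{equation*}
These scales are chosen so that
\begin{equation}\label{eq:scales}
\frac{n_0a^2}{\bar\theta^2}=O(t^{-\eps}),\qquad \frac{a^2}\tau=t^{2\eps},\qquad \frac t\tau\,a=o(\bar\theta).
\end{equation}
We work with the \emph{capped} system, in which the diffusivity is $\min(\theta,\bar\theta)$. It coincides with the true one until some trait exceeds $\bar\theta$. We call a probability \emph{negligible} if it is $O(t^{-p})$ for every $p$.

The descendants of an individual are contained in a branching diffusion without deaths, of expected size $e^{rs}$ after a time $s$. Along each line of descent, $X$ and $\zeta$ are continuous martingales, with brackets at most $2\bar\theta s$ and $2\alpha s$. Hence, within a time $s$,
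\begin{align}
\P\Big(\text{some descendant moves by }s\sqrt{8r\bar\theta}\Big)&\leq2e^{-rs},\label{eq:crudex}\\
\P\big(\text{the trait of some descendant changes by }u\big)&\leq2e^{rs-u^2/(4\alpha s)}.\label{eq:crudetheta}
\end{align}

\subsection{The traits within one family.}

Consider any finite configuration, and one of its individuals $(x_0,\theta_0)$. Its \emph{family} consists of itself and its descendants. A \emph{family event} is a birth in the family, a meeting of two of its members, or a meeting between a member and an outsider located in $I=[x_0-2\ell,x_0+2\ell]$. Meetings are counted whether or not they cause a death.

\begin{lemma}{\bf (Weak selection within a family).}\label{lem:family}
Let $\bar\theta/4\leq\theta_0\leq\bar\theta$. Consider the event that, during a time $\tau$, the family stays in $[x_0-\ell,x_0+\ell]$, has at most $n_0$ family events, and produces a trait at distance $a$ from $\theta_0$. Its probability is negligible, uniformly with respect to the configuration.
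\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:family}}]
Delete the meetings between the family and the outsiders that are not in $I$. Since $\ell>h$, this changes nothing as long as the family stays in $[x_0-\ell,x_0+\ell]$.

In this modified system, the position of a member of the family is needed only at the family events in which it takes part. We can thus build the system by drawing these positions only at these times. Each event requires at most two draws. Each draw is a centred Gaussian increment of variance $2\int\min(\theta,\bar\theta)\,ds$, where the integral runs along the lineage since its previous draw. We record these draws, the times and participants of the events, the traits, and the whole trajectories of the outsiders.

Let $\P_1$ be the law of the record. Let $\P_0$ be its law when $\min(\theta,\bar\theta)$ is replaced by $\theta_0$ in the variances of the draws. Stop the record at time $\tau$, or just before the $(n_0+1)$-th family event, or when a trait of the family reaches the distance $a$ from $\theta_0$, whichever comes first. Let $\mathcal B$ be the event that we stop for the last reason. It is enough to bound $\P_1(\mathcal B)$.

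On the stopped record, the density $\Lambda$ of $\P_1$ with respect to $\P_0$ is a product of at most $2n_0$ ratios of Gaussian densities. In each of them, the quotient of the variances is $1+u$, where $u$ is known before the draw and $|u|\leq4a/\bar\theta$. Under $\P_0$, such a ratio has conditional second moment $(1-u^2)^{-1/2}\leq e^{u^2}$. By \eqref{eq:scales}, for $t$ large,
\begin{equation*}
\E_0\Lambda^2\leq\exp\big(32\,n_0a^2/\bar\theta^2\big)\leq2.
\end{equation*}

Under $\P_0$, the traits of the family have no influence on anything else. Given the rest of the system, they are reflected Brownian motions indexed by the family tree. Before the $(n_0+1)$-th event, this tree has at most $n_0+1$ lines of descent. Therefore
\begin{equation*}
\P_0(\mathcal B)\leq2(n_0+1)\,e^{-a^2/(4\alpha\tau)},
\end{equation*}
which is negligible by \eqref{eq:scales}. The Cauchy-Schwarz inequality gives $\P_1(\mathcal B)^2\leq2\,\P_0(\mathcal B)$.
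\end{proof}

\subsection{The front is slower than $t^{3/2}$.}

\begin{proof}[{\bf Proof of Theorem \ref{thm:local}}]
We cover $[0,t]$ by $\lceil t/\tau\rceil$ consecutive periods of length $\tau$. By \eqref{eq:crudex}, outside a negligible event,
\begin{equation}\label{eq:range}
\max_i|X_i(s)|\leq Ct\sqrt{\bar\theta}\leq t^2\qquad\text{throughout these periods.}
\end{equation}

\step{1}{There are few events in each region.}

Fix a period and an interval $I_k=[(k-3)\ell,(k+3)\ell]$, with $|k|\leq t^2$. Let $\mathcal N$ be the number of births and meetings during this period whose participants are all in $I_k$. If $n_k(s)$ is the number of individuals in $I_k$, the compensator $\mathcal C$ of this count is at most $C\int n_k(s)^2\,ds$. By Lemma \ref{lem:density} in the Appendix, $\|\mathcal C\|_{L^p}\leq C_p\tau\ell^2$ for all $p$. So the event $\{\mathcal C>n_0/4\}$ is negligible. Moreover, $\E\exp(\mathcal N-(e-1)\mathcal C)\leq1$, which gives
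\begin{equation*}
\P(\mathcal N>n_0,\ \mathcal C\leq n_0/4)\leq e^{-n_0/2}.
\end{equation*}
Outside a negligible event, we thus have $\mathcal N\leq n_0$ for all the periods and all $|k|\leq t^2$.

\step{2}{The largest trait grows slowly.}

Consider the family of an individual $(x_0,\theta_0)$ alive at the beginning of a period, with $|x_0|\leq t^2$. Outside a negligible event, the following statements hold during this period.
\begin{itemize}
\item The family stays in $[x_0-\ell,x_0+\ell]$, by \eqref{eq:crudex}. Its family events then take place in $I$, which is contained in some $I_k$. By Step 1, there are at most $n_0$ of them.
\item If $\bar\theta/4\leq\theta_0\leq\bar\theta$, its traits stay below $\theta_0+a$, by Lemma \ref{lem:family} and the Markov property.
\item If $\theta_0\leq\bar\theta/4$, its traits stay below $\bar\theta/2$, by \eqref{eq:crudetheta}.
\end{itemize}
By Lemma \ref{lem:density}, the expected number of such families is polynomial in $t$. So these statements hold for all of them at once, outside a negligible event. By induction over the periods, all the traits stay below $\bar\theta/2+\lceil t/\tau\rceil a$, which is less than $\bar\theta$ by \eqref{eq:scales}.

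The cap is therefore never reached, and the true system coincides with the capped one on $[0,t]$. On this interval the traits are at most $t^{8/9+4\eps}$, and by \eqref{eq:range} the positions are at most $Ct^{13/9+2\eps}$ in absolute value. We conclude with the Borel-Cantelli lemma, since $\eps$ is arbitrarily small.
\end{proof}

\section*{Appendix: A bound on the local density.}

\begin{lemma}\label{lem:density}
Consider the capped system of Section \ref{sec:local}, and let $\ell\geq\max(1,h,\sqrt{\bar\theta})$. Let $n(s)$ be the number of individuals at time $s$ in a given interval of length $6\ell$. For every $p\geq1$ one has $\E\,n(s)^p\leq C_p\ell^p$, where $C_p$ does not depend on $s$, $\ell$, $\bar\theta$ or the interval.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:density}}]
Let $y$ be the centre of the interval and $\psi(x)=1/\cosh((x-y)/\ell)$. Then $\psi\leq1$, $|\psi'|\leq\psi/\ell$ and $|\psi''|\leq\psi/\ell^2$. Set $f=\sum_i\psi(X_i)$, so that $n\leq Cf$. We apply the generator $\mathcal L$ of the system to $f^p$, for an integer $p\geq2$.

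Since $\bar\theta\leq\ell^2$, the motions and the births contribute at most $C_p(1+f^p)$. Let $\nu_i$ be the number of other individuals within distance $h$ of $X_i$. As $f^p-(f-\psi(X_i))^p\geq\psi(X_i)f^{p-1}$, the deaths contribute at most
\begin{equation*}
-\frac r{2hK}\,f^{p-1}\sum_i\nu_i\,\psi(X_i).
\end{equation*}
Cut $\R$ into cells of length $h$. Let $f_k$ be the part of $f$ that comes from the $k$-th cell, and $\psi_k$ the supremum of $\psi$ on it. This cell contains at least $f_k/\psi_k$ individuals, and $\sum_k\psi_k\leq C\ell/h$. By the Cauchy-Schwarz inequality,
\begin{equation*}
\sum_i\nu_i\,\psi(X_i)\geq\sum_k\frac{f_k^2}{\psi_k}-f\geq\frac{hf^2}{C\ell}-f.
\end{equation*}
Altogether, $\mathcal Lf^p\leq C_p(1+f^p)-cf^{p+1}/\ell\leq C_p'\ell^p-f^p$. Dynkin's formula applies, because the population is dominated by a Yule process. It gives $\E f(s)^p\leq f(0)^p+C_p'\ell^p$, and $f(0)$ is at most the initial number of individuals.
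\end{proof}

\end{document}
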